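\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\O{\mathcal O}
\def\ba{\mathbf a}
\def\be{\mathbf e}
\def\bff{\mathbf f}
\def\fp{\mathfrak p}
\def\fm{\mathfrak m}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Sharp bounds on minimal traces of indecomposable integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the minimal trace of an additively indecomposable integer, taken over totally positive elements of the codifferent, can be. Among totally real cubic orders of discriminant at most $X$, its largest value is $(X/4)^{1/6}+O(1)$, and the same holds among rings of integers. For orders of any composite degree $d$, the largest value has order of magnitude $X^{1/d}$. For a prime degree $d\geq5$, it lies between constant multiples of $X^{1/(d+3)}$ and $X^{1/(d+1)}$. We also obtain power growth for rings of integers in every degree $d\geq 3$, with the optimal exponent when $d$ is even.
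\end{abstract}

\maketitle

\section{Introduction}

Indecomposable integers are among the main tools for estimating ranks of universal quadratic forms over totally real number fields. Let $\O$ be an order in such a field. A totally positive $\alpha\in\O$ is \textit{indecomposable} if it is not a sum of two totally positive elements of $\O$. In applications, one usually works with its \textit{minimal trace}
\[
m(\alpha)=\min_{\delta\in\O^{\vee,+}}\Tr(\alpha\delta),
\]
where $\O^{\vee,+}$ is the set of totally positive elements of the codifferent. Elements of minimal trace $1$ are indecomposable. The failure of the converse is measured by
\[
t(\O)=\max\{m(\alpha);\ \alpha\text{ is indecomposable in }\O\}.
\]

Kala and Tinkov\'a \cite{KT} proved that $t(\O_K)=1$ for real quadratic fields, and that $t(\O_K)=2$ for the simplest cubic fields $\Q(\rho)$ with $\O_K=\Z[\rho]$. They also found a cubic field with $t(\O_K)=3$, and asked whether $t(\O_K)$ can be arbitrarily large and whether it is bounded in a fixed degree. Minimal traces were later computed in non-monogenic simplest cubic fields \cite{GT1,GT2} and in a family of biquadratic fields \cite{Ti2}.

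The result closest to ours is due to Tinkov\'a \cite[Theorem 1.1]{Ti}, who showed that $t(\O)$ is unbounded on cubic orders. For a root $\rho$ of $x(x-a)(x-b)-1$ with $2\leq a\leq b-2$, she obtained $t(\Z[\rho])=\min\{a,b-a+1\}$. These orders need not be maximal. For $b=2a$, her formula gives $t(\Z[\rho])=(\Delta/4)^{1/6}+O(1)$, where $\Delta$ is the discriminant. We will prove that no cubic order exceeds this value by more than an additive constant, and that it is reached by rings of integers.

Let $M_d(X)$ be the maximum of $t(\O)$ over all orders of discriminant at most $X$ in totally real fields of degree $d$. Let $M_d^{\max}(X)\leq M_d(X)$ be the same maximum over maximal orders.

\begin{theorem}\label{thm:cubic}
There is an absolute constant $C$ such that every totally real cubic order $\O$ of discriminant $\Delta$ satisfies
\[
t(\O)\leq(\Delta/4)^{1/6}+C.
\]
This is optimal up to the value of $C$, even for rings of integers: as $X\to\infty$, both $M_3(X)$ and $M_3^{\max}(X)$ are equal to $(X/4)^{1/6}+O(1)$.
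\end{theorem}

In higher degrees, the answer depends on whether the degree is a prime.

\begin{theorem}\label{thm:higher}
Fix $d\geq4$ and let $X\to\infty$.
\begin{enumerate}
\item If $d$ is composite, then $M_d(X)\asymp X^{1/d}$.
\item If $d$ is a prime, then $X^{1/(d+3)}\ll M_d(X)\ll X^{1/(d+1)}$.
\item If $d$ is even, then $M_d^{\max}(X)\asymp X^{1/d}$.
\item If $d$ is odd, then $M_d^{\max}(X)\gg X^{1/(4d-6)}$.
\end{enumerate}
\end{theorem}

In particular, $t(\O_K)$ is unbounded in every degree $d\geq3$, which answers the above questions from \cite{KT}. We do not determine the exact exponents in (2) and (4).

Our upper bounds start from the flatness of lattice-free boxes. Geometry of numbers was applied to the norms of indecomposable integers by Kala and Yatsyna \cite{KY}, and flatness appears in this context in the work of Man, Pezlar and Yatsyna \cite{MPY}. To obtain maximal orders of odd degree, we adapt Kedlaya's idea \cite{Ke} of using polynomials with rational critical points.

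Section \ref{Sec:Prelim} collects our tools. Section \ref{Sec:cubic} gives the upper bound in Theorem \ref{thm:cubic}. In Section \ref{Sec:odd}, we construct the fields needed to finish its proof and to prove Theorem \ref{thm:higher}(4). The other parts of Theorem \ref{thm:higher} are proved in Section \ref{Sec:higher}.

\section{Preliminaries}\label{Sec:Prelim}

Let $\O$ be an order of discriminant $\Delta$ in a totally real field $K$ of degree $d$. We identify $\alpha\in K$ with the vector $(\alpha_1,\dots,\alpha_d)$ of its conjugates, and call the vector of their signs the \textit{signature} of $\alpha$. For a real vector $x$, we put $|x|=\max_i|x_i|$. The order $\O$ is a lattice of covolume $\sqrt\Delta$, and its dual lattice is the codifferent
\[
\O^\vee=\{\delta\in K;\ \Tr(\alpha\delta)\in\Z\text{ for all }\alpha\in\O\}.
\]
Comparing covolumes in $\xi\O\subseteq\O^\vee$, we get
\begin{equation}\label{eq:norm}
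|N(\xi)|\geq1/\Delta\qquad\text{for all }0\neq\xi\in\O^\vee.
\end{equation}
If $\theta$ has minimal polynomial $f$ of degree $e$ over a number field $k$, then Euler's formula says that $\Tr_{k(\theta)/k}(\theta^j/f'(\theta))$ is $0$ for $0\leq j\leq e-2$ and $1$ for $j=e-1$.

To bound $t(\O)$ from below, we may work in the signature of any unit.

\begin{lemma}\label{lem:sign}
Let $\alpha\in\O$ have the signature of a unit $\eta\in\O^\times$. Suppose that $\alpha$ is not a sum of two elements of $\O$ of this signature, and that $\sum_i|\alpha_i\delta_i|\geq m$ for all $\delta\in\O^\vee$ of this signature. Then $t(\O)\geq m$.
\end{lemma}

\begin{proof}
The element $\eta\alpha$ is indecomposable. If $\delta'\in\O^{\vee,+}$, then $\delta=\eta\delta'$ has the signature of $\eta$, and $\Tr(\eta\alpha\delta')=\sum_i|\alpha_i\delta_i|$.
\end{proof}

For a lattice $\Lambda\subset\R^d$ with dual $\Lambda^*$, let $\lambda_i(\Lambda)$ be its successive minima with respect to $|\cdot|$. By the theorems of Minkowski and Mahler \cite[Chapter VIII]{Ca}, their product is at most the covolume of $\Lambda$, and
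\begin{equation}\label{eq:mahler}
\lambda_i(\Lambda)\,\lambda_{d+1-i}(\Lambda^*)\asymp_d1.
\end{equation}
The first part of the next lemma is the flatness theorem for a cube. The implied constants depend only on $d$.

\begin{lemma}\label{lem:flat}
Suppose that $\Lambda\cap(0,1)^d=\emptyset$.
\begin{enumerate}
\item There is a non-zero $x\in\Lambda^*$ with $|x|\ll1$.
\item Suppose that this $x$ has no zero coordinate, that its negative coordinates sum to $-\varepsilon<0$, and that its positive coordinates sum to at least $\varepsilon$. Then there is $x'\in\Lambda^*\setminus\R x$ with $|x_i'|\ll\max\{1,|x_i|/\varepsilon\}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $\R^d$ is within $d\lambda_d(\Lambda)/2$ of $\Lambda$. Hence $\lambda_d(\Lambda)\geq1/d$, and (1) follows from \eqref{eq:mahler}.

For (2), put $b_i=\min\{1,\varepsilon/|x_i|\}$. The lattice $\Lambda_b=\{(y_i/b_i)_i;\ y\in\Lambda\}$ also avoids $(0,1)^d$, and its dual contains $\hat x=(b_ix_i)_i$. The negative coordinates of $\hat x$ sum to $-\varepsilon$, and the sum of the positive ones lies in $[\varepsilon,d\varepsilon]$. Thus the hyperplane $\hat x^\perp$ contains a point of $[\frac1{2d},\frac12]^d$. As $|\hat x|\ll1$, all sufficiently short vectors of $\Lambda_b$ lie in this hyperplane. If $\lambda_{d-1}(\Lambda_b)$ were small enough, they would span it, and rounding that point would give a point of $\Lambda_b$ in $(0,1)^d$. So $\lambda_{d-1}(\Lambda_b)\gg1$ and $\lambda_2(\Lambda_b^*)\ll1$, which gives $x'$.
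\end{proof}

\section{Cubic orders}\label{Sec:cubic}

Let $\alpha$ be indecomposable in a totally real cubic order $\O$, and put $m=m(\alpha)$. All implied constants in this section are absolute. We want to show that $m\leq(\Delta/4)^{1/6}+O(1)$, so we may assume throughout that $m$ is sufficiently large and that
\begin{equation}\label{eq:assume}
\Delta\leq4m^6.
\end{equation}
If $\Tr(\xi)=0$, then the largest of the numbers $|\xi_i|$ is the sum of the other two, so $|N(\xi)|\leq|\xi|^3/4$. Hence \eqref{eq:norm} gives
\begin{equation}\label{eq:zero}
|\xi|\geq(4/\Delta)^{1/3}\geq m^{-2}\qquad\text{for all }0\neq\xi\in\O^\vee\text{ with }\Tr(\xi)=0.
\end{equation}
By the first inequality, the desired bound is a consequence of the following statement.

\begin{prop}\label{prop:xi}
There is a non-zero $\xi\in\O^\vee$ with $\Tr(\xi)=0$ and $|\xi|\leq m^{-2}+O(m^{-3})$.
\end{prop}

Its proof occupies the rest of this section.

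\subsection{Projection to a plane}
The lattice $\frac3m\alpha\O^\vee$ avoids $(0,1)^3$. By Lemma \ref{lem:flat}(1), there is a primitive vector $v\in\O$ with $|v_i|\ll\alpha_i/m$ for all $i$. Since $\alpha$ is indecomposable, neither of $\pm v$ is totally positive. We can thus assume that $v$ has signature $(-,+,+)$.

Divide the $i$-th coordinate on $\O$ by $|v_i|$, and multiply it by $|v_i|$ on $\O^\vee$. This does not affect products of an element of $\O$ with an element of $\O^\vee$. We get dual lattices $L$ and $L^*$, where $L$ has covolume
\begin{equation}\label{eq:V}
V=\sqrt\Delta/|N(v)|\leq2m^3.
\end{equation}
In the new coordinates, $v=(-1,1,1)$ and $\alpha=(a_1,a_2,a_3)$ with $a_i\gg m$.

The map $\pi(x)=(x_1+x_2,x_1+x_3)$ has kernel $\R v$, and $\pi(L)$ is a lattice of covolume $V$. The coordinates of the image of $\beta\in\O$ are differences of conjugates of $\beta/v$. An element of $K$ with two equal conjugates is rational, so no non-zero $(y,z)\in\pi(L)$ has $y=0$, $z=0$ or $y=z$. Moreover, no $(y,z)\in\pi(L)$ satisfies all of
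\begin{equation}\label{eq:hex}
\begin{gathered}
1<y<a_1+a_2-1,\qquad 1<z<a_1+a_3-1,\\
1-a_3<y-z<a_2-1.
\end{gathered}
\end{equation}
Otherwise, the interval $(0,a_1)\cap(y-a_2,y)\cap(z-a_3,z)$ would be longer than $1$. Some $x\in L$ above $(y,z)$ would have $x_1$ in it, and so $0<x_i<a_i$ for all $i$.

Put $\ba=\pi(\alpha)$. On the boundary of the convex hull of $\pi(L)\cap\R_{>0}^2$, take consecutive lattice points $\be,\bff$ whose cone contains $\ba$. By the classical geometric description of continued fractions, they form a basis of $\pi(L)$, and the linear form equal to $1$ at both of them has positive coefficients. Its composition with $\pi$ is a totally positive element of $L^*$. After possibly interchanging $\be$ and $\bff$, we thus have integers $q,q'$ with
\[
\ba=q\be+q'\bff,\qquad 0\leq q\leq q',\qquad q+q'\geq m.
\]
Here $q\neq0$, as otherwise $\lfloor q'/2\rfloor\bff$ would satisfy \eqref{eq:hex}. Note that $\bff\leq\ba/q'$ in both coordinates.

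After possibly interchanging the last two embeddings, we can write $\bff=(A,A+B)$ with $A,B>0$. The integer-valued form $\det(\pi(x),\bff)/V$ on $L$ is given by
\[
\omega=(B,A+B,-A)/V\in L^*,
\]
and $\Tr(\alpha\omega)=\pm q$. The element $\xi_0=v\omega\in\O^\vee$ has conjugates $(-B,A+B,-A)/V$. Therefore
\[
\Tr(\xi_0)=0\qquad\text{and}\qquad|\xi_0|=(A+B)/V.
\]

\subsection{The case $q\geq2$}
We will show that $\xi=\xi_0$ works. For integers $i,j$, put $r=iq'/q-j$. The point $(y,z)=i\be+j\bff=\frac iq\ba-r\bff$ has
\[
y-z=\frac iq(a_2-a_3)+rB.
\]

First take $i=\lfloor q/2\rfloor$, so that $\frac13\leq\frac iq\leq\frac12$. The two points with $r\in[0,1)$ and $r\in[-1,0)$ satisfy the first line of \eqref{eq:hex}. Their values of $y-z$ must therefore lie on opposite sides of the interval $(1-a_3,a_2-1)$, which contains $\frac iq(a_2-a_3)$. Hence
\[
B\geq a_2+a_3-2\geq\max\{a_2,a_3\}.
\]
As $a_1+a_3\geq q'(A+B)$, it follows that $a_1\geq(q'-1)B\gg q'm$.

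Next, we can choose $1\leq i\leq q-1$ and $j$ so that $r\in\{0,1/q\}$ if $a_2\geq a_3$, and $r\in\{0,-1/q\}$ if $a_2<a_3$. Both $(y,z)$ and $\ba-(y,z)$ then have coordinates at least $a_1/(2q)\gg m$, so the first line of \eqref{eq:hex} holds again. If $a_2\geq a_3$, then $y-z\geq0$, which forces $a_2-1\leq y-z\leq a_2-a_3+B/q$. The other case is symmetric. With $a=\min\{a_2,a_3\}$, we get $B\geq q(a-1)$ in both cases.

Now
\[
V\Tr(\alpha\omega)=B(a_1+a_3)+(A+B)(a_2-a_3)\geq(q'-1)B(A+B).
\]
Thus $\Tr(\alpha\omega)=q$ and
\begin{equation}\label{eq:q2}
|\xi_0|^{-1}\geq(q'-1)B/q\geq(q'-1)(a-1)\gg m^2.
\end{equation}
By \eqref{eq:V}, we have $B\leq V|\xi_0|\ll m$. Hence $q\ll1$ and $q'\geq m-O(1)$. In view of \eqref{eq:q2}, it remains to show that $a\geq m-O(1)$.

Lift $\be,\bff$ to $\tilde\be,\tilde\bff\in L$, so that $v,\tilde\be,\tilde\bff$ is a basis of $L$. Consider the vector
\[
\delta=(0,1-s,s)+\tau\omega.
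\]
Its scalar product with $v$ is $1$, and that with $\tilde\bff$ is $\tilde\bff_2+sB$. Its scalar product with $\tilde\be$ has slope $\pm1$ in $\tau$. So every half-open interval of length $1/B$ contains an $s$ such that $\delta\in L^*$ for some $\tau\in(0,1]$. This $\delta$ is totally positive if $A/V<s\leq1$.

Choose $s\in(A/V,A/V+1/B]$ if $a=a_2$, and $s\in(1-1/B,1]$ otherwise. As $|a_2-a_3|\leq B\asymp m$ and $A/V\leq|\xi_0|\ll m^{-2}$, we obtain
\[
m\leq(1-s)a_2+sa_3+\tau q\leq a+O(1).
\]
This proves Proposition \ref{prop:xi} for $q\geq2$.

\subsection{The case $q=1$}
We first show that $\omega$ is close to being totally positive.

\begin{lemma}\label{lem:G}
The conjugates of $\alpha\omega$ are $(G_1,G_2,-\varepsilon)$, where
\[
G_1+G_2-\varepsilon=1,\qquad0<\varepsilon<G_1,\qquad\varepsilon\ll1/m,\qquad G_2=a_2|\xi_0|\gg1/m.
\]
\end{lemma}

\begin{proof}
We claim that $Aa_3\ll Ba_1/m$. If $a_3<2B$, then $a_1\geq q'(A+B)-a_3\geq q'A$, so $Aa_3<2Ba_1/q'$. If $a_3\geq2B$, put
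\[
J=\frac12\min\Big\{\frac{a_1+a_2}{A},\frac{a_1+a_3}{A+B},\frac{a_3}{B}\Big\}\geq1.
\]
The point $\lfloor J\rfloor\bff$ satisfies \eqref{eq:hex} unless $\lfloor J\rfloor A\leq1$. Hence $JA\leq2$. The minimum thus cannot be attained by the first term, and each of the other two gives $Aa_3\leq4B$. This proves the claim.

The claim says that $\varepsilon\ll G_1/m$. So $\Tr(\alpha\omega)$ is positive, and therefore equal to $1$. Then $G_1\leq1+\varepsilon$ gives $\varepsilon\ll1/m$. The last estimate follows from \eqref{eq:zero}.
\end{proof}

Consider the plane lattice
\[
W=\{(\xi_1,\xi_2);\ \xi\in\omega\O,\ \Tr(\xi)=0\}
\]
with the norm $\|w\|=\max\{|w_1|,|w_2|,|w_1+w_2|\}=|\xi|$. For $0\neq w\in W$, none of $w_1,w_2,w_1+w_2$ vanishes. Since $\Tr(\omega\O)=\Z$, the covolume of $W$ is
\begin{equation}\label{eq:kappa}
\kappa=|N(\omega)|\sqrt\Delta\geq\Delta^{-1/2}\gg m^{-3}.
\end{equation}
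If $w$ comes from $\xi=\beta\omega$, then $\beta/\alpha=(w_1/G_1,w_2/G_2,(w_1+w_2)/\varepsilon)$. As $\alpha$ is indecomposable and $\varepsilon<G_1$, no $w\in W$ satisfies
\begin{equation}\label{eq:tri}
w_1>0,\qquad0<w_2<G_2,\qquad w_1+w_2<\varepsilon.
\end{equation}

\begin{lemma}\label{lem:kappa}
We have $\varepsilon/\kappa\geq(m-1)^2$.
\end{lemma}

\begin{proof}
For $p\in W^*$, define $U=U(p)$ by $U_i=G_1p_1+G_2p_2-p_i$ for $i=1,2$. This linear map has determinant $-\varepsilon$, and its inverse is $p_i=(G_1U_1+G_2U_2)/\varepsilon-U_i$. So $\Gamma=U(W^*)$ has covolume $\varepsilon/\kappa$, and it suffices to prove that $\lambda_1(\Gamma)\geq m-1$.

We first show that for $p\in W^*$,
\begin{equation}\label{eq:dual}
|U(p)|<m-1\quad\Longrightarrow\quad\min\{p_1,p_2\}\leq1.
\end{equation}
The kernel of the trace is a direct summand of $\omega\O$, so $p$ extends to an integer-valued form $\beta\omega\mapsto\Tr(\beta\delta)$ with $\delta\in\O^\vee$. For $\zeta=\delta/\omega$, this means that $p_i=\zeta_i-\zeta_3$. Adding an integer multiple of $\omega$ to $\delta$, we arrange that $0<\min\{\zeta_1,\zeta_2\}\leq1$. If $p_1,p_2>1$, then $\zeta_3\leq1-\min\{p_1,p_2\}<0$. Hence $\delta$ is totally positive, and
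\[
m\leq\Tr(\alpha\delta)=G_1p_1+G_2p_2+\zeta_3\leq\max\{U_1,U_2\}+1.
\]
This proves \eqref{eq:dual}.

If $\lambda_2(\Gamma)\leq m/10$, then $\Gamma$ has a point in $[0.4m,0.6m]^2$. For it, $p_i\geq0.4m/\varepsilon-0.6m>1$, contrary to \eqref{eq:dual}. Thus, by Minkowski's theorem, $\rho=\lambda_1(\Gamma)$ satisfies
\[
\kappa\rho\leq10\varepsilon/m\ll m^{-2}.
\]
Suppose that $\rho<m-1$, and take $p\in W^*$ with $|U(p)|=\rho$. Since $W$ is a plane lattice of covolume $\kappa$, it contains $w=\kappa(p_2,-p_1)$. We have $|w_1+w_2|=\kappa|U_1-U_2|\leq2\kappa\rho$.

If $p_1p_2<0$, then one of $\pm w$ satisfies \eqref{eq:tri}, which is impossible. So we can assume that $p_1,p_2>0$. Apply \eqref{eq:dual} to $jp$, where $j$ is the largest integer with $j\rho<m-1$. We get $\min\{p_1,p_2\}\leq1/j\ll\rho/m$. The element of $\O^\vee$ corresponding to $w$ therefore has one conjugate $O(m^{-3})$ and two conjugates $O(m^{-2})$. Its norm is $O(m^{-7})$, which contradicts \eqref{eq:norm} and \eqref{eq:assume}.
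\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:xi} for $q=1$]
Let $w$ be a shortest non-zero vector of $W$, and put $b=\|w\|$. Lemmas \ref{lem:G} and \ref{lem:kappa} and \eqref{eq:kappa} give $\varepsilon\asymp1/m$ and $b\ll\sqrt\kappa\ll m^{-3/2}$. By \eqref{eq:tri}, the coordinates of $w$ have opposite signs. We claim that
\begin{equation}\label{eq:last}
\varepsilon\leq\kappa/b+b.
\end{equation}

Suppose first that $|w_1|<|w_2|$, so that we can take $w=(-c,b)$ with $0<c<b$. There is $w'\in W$ with $bw'_1+cw'_2=\kappa$ and $0<w'_2\leq b$. If $w'_1\leq0$, then $\|w'\|=w_2'$, and so $w_2'=b$ by minimality. But then $w'-w\neq0$ has a zero coordinate, which is impossible. Hence $0<w_1'\leq\kappa/b$ and $0<w_2'\leq b<G_2$. As $w'$ does not satisfy \eqref{eq:tri}, we get \eqref{eq:last}.

If $|w_1|>|w_2|$, the same construction gives $w'\in W$ with $0<w_1'\leq b$ and $0<w_2'\leq\kappa/b$. In this case, $w$ is not parallel to the point $(-B,A+B)/V\in W$ given by $\xi_0$. Their determinant shows that $\kappa\leq2b|\xi_0|$. So $w_2'\leq2|\xi_0|<G_2$, and \eqref{eq:last} follows again.

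Finally, \eqref{eq:last} and Lemma \ref{lem:kappa} give
\[
b\leq\frac{\kappa}{\varepsilon-b}\leq\frac{1}{(m-1)^2(1-b/\varepsilon)}.
\]
Since $b/\varepsilon\ll m^{-1/2}$, we get $b\ll m^{-2}$. Then $b/\varepsilon\ll1/m$, and the same inequality yields $b\leq m^{-2}+O(m^{-3})$. We take for $\xi$ the element corresponding to $w$.
\end{proof}

\section{Maximal orders of odd degree}\label{Sec:odd}

Let $d\geq3$ be odd. Fix $Q\in\Z[x]$ of degree $d-2$ with $d-2$ distinct positive roots and $Q(0)=-1$. Its leading coefficient $b$ is positive. For a large square-free integer $T$, let $\theta$ be a root of the Eisenstein polynomial
\[
f(x)=x^d-TQ(x).
\]
The implied constants in this section may depend on $Q$.

\subsection{Minimal traces}

\begin{prop}\label{prop:odd}
The field $\Q(\theta)$ is totally real, and $t(\Z[\theta])\geq\sqrt{bT}-O(1)$.
\end{prop}

\begin{proof}
Put $n=\sqrt{bT}$. The polynomial $f$ has roots $\theta_1=-n+O(1)$ and $\theta_d=n+O(1)$, and real roots $\theta_2<\dots<\theta_{d-1}$ which tend to the roots of $Q$. We have $f'(\theta_i)\sim2n^{d-1}$ for $i=1,d$, and $|f'(\theta_i)|\asymp n^2$ otherwise. Hence
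\begin{equation}\label{eq:small}
|\theta^j/f'(\theta)|\ll n^{-2}\qquad\text{for }0\leq j\leq d-3.
\end{equation}
The element $Q(\theta)=\theta^d/T$ has norm $-1$, so it is a unit. Its signature is $(-,+,\dots,+)$, the same as that of $\theta$.

Let $a=\lfloor\theta_d\rfloor$ and $\alpha=-\theta^2+a\theta+c$, where $c\in\Z$ is chosen so that
\[
\theta_d-\theta_2-1<\alpha_d\leq\theta_d-\theta_2.
\]
Then $c=O(n)$ and $\alpha_1=-2n^2+O(n)$. For $1<i<d$, the difference $\alpha_i-\alpha_d=(\theta_d-\theta_i)(\theta_d+\theta_i-a)$ is positive and $O(n)$. So $\alpha$ has the signature of our unit, and we can check the conditions of Lemma \ref{lem:sign}.

Suppose that $\alpha=\beta+\beta'$ with both summands of this signature, and put $\omega=-\theta^{d-3}/f'(\theta)$. By \eqref{eq:small}, the integer $\Tr(\beta\omega)$ equals $|\beta_1\omega_1|+O(1/n)$, so it is non-negative. The same holds for $\beta'$. As $\Tr(\alpha\omega)=1$, we can assume that $\Tr(\beta\omega)=0$. Since $|\omega_1|\asymp n^{-2}$, this gives $|\beta_1|\ll n$, and so $|\beta|\ll n$. By \eqref{eq:small}, the integers $\Tr(\beta\theta^j/f'(\theta))$ vanish for $0\leq j\leq d-3$. Euler's formula now shows that $\beta=u\theta+w$ with $u,w\in\Z$. From $\beta_1<0<\beta_2$, we get $u\geq1$ and $\beta_d>\theta_d-\theta_2\geq\alpha_d$, a contradiction.

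Now let $\delta\in\Z[\theta]^\vee$ have our signature. If $\Tr(\delta)\neq0$, then $\sum_i|\delta_i|\geq1$, so $\sum_i|\alpha_i\delta_i|\geq\alpha_d=n-O(1)$. If $\Tr(\delta)=0$, then the total positivity of $\theta\delta$ gives
\[
1\leq\Tr(\theta\delta)=\sum_{i\geq2}(\theta_i-\theta_1)\delta_i\leq(\theta_d-\theta_1)|\delta_1|.
\]
Hence $|\alpha_1\delta_1|\geq n-O(1)$.
\end{proof}

\subsection{Maximality}
The index of $\Z[\theta]$ in the maximal order is coprime to $T$, because $f$ is Eisenstein at every prime factor of $T$. So $\Z[\theta]$ is maximal whenever $p^2\nmid\operatorname{disc}(f)$ for all primes $p\nmid T$.

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
The upper bound was proved in Section \ref{Sec:cubic}. For the lower bound, take $Q=x-1$. Then $f=x^3-Tx+T$ has discriminant $T^2(4T-27)$. Put $Y=(X/4)^{1/3}$. The number of $T\in(Y-\sqrt Y,Y]$ for which $T$ or $4T-27$ is not square-free is at most
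\[
2\sum_{p\leq2\sqrt Y}\Big(\frac{\sqrt Y}{p^2}+1\Big)\leq(0.91+o(1))\sqrt Y.
\]
So both are square-free for some $T$ in this interval. Then $\Z[\theta]$ is maximal, its discriminant is at most $X$, and Proposition \ref{prop:odd} gives $t(\Z[\theta])\geq\sqrt Y-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}(4)]
Following the idea of \cite{Ke}, we make the discriminant split into linear factors in $T$. Start with a real polynomial $F$ of degree $d$ with leading coefficient $-1$, a double root at $0$, and $d-2$ simple positive roots. By Rolle's theorem,
\[
F'(y)=-d\cdot y\prod_{i=1}^{d-2}(y-e_i)
\]
with distinct $e_i>0$ and $F(e_i)\neq0$. Adding $y^2H(y)$ with $H$ small and $\deg H\leq d-3$ changes the critical values to first order by the numbers $e_i^2H(e_i)$, which can be prescribed freely. We can thus assume that the $F(e_i)$ are distinct.

All these properties survive a small change of the $e_i$ with $F(0)=0$ kept fixed, so we can take $e_i\in\Q$. Replacing $F$ by $D^dF(y/D)$ for a suitable positive integer $D$, we get $F\in\Z[y]$ and $e_i\in\Z$. Then $Q(x)=x^dF(1/x)$ is admissible. The polynomial $f$ has the same discriminant as $y^df(1/y)=1-TF(y)$, namely
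\[
\pm d^d\,T^{d-1}\prod_{i=1}^{d-2}(1-TF(e_i)).
\]

Fix a large $z$ which exceeds $d$ and all $|F(e_i)-F(e_j)|$, and let $P$ be the product of the primes up to $z$. Consider $T\in[Y,2Y]$ with $T\equiv P\pmod{P^2}$. The number of those for which $T$ or some $1-TF(e_i)$ is divisible by the square of a prime $p>z$ is at most
\[
(d-1)\sum_{z<p\ll\sqrt Y}\Big(\frac{Y}{P^2p^2}+1\Big)<\frac{Y}{2P^2}
\]
for large $Y$. Take any other such $T$. It is square-free. A prime $p\nmid T$ exceeds $z$, so it divides at most one factor $1-TF(e_i)$, and at most once. Hence $\Z[\theta]$ is maximal. Its discriminant is $\asymp Y^{2d-3}$, and $t(\Z[\theta])\gg Y^{1/2}$ by Proposition \ref{prop:odd}.
\end{proof}

\section{Orders of higher degrees}\label{Sec:higher}

\subsection{Upper bounds}

\begin{prop}\label{prop:upper}
Let $\O$ be an order of discriminant $\Delta$ in a totally real field $K$ of degree $d\geq3$. Then $t(\O)\ll_d\Delta^{1/d}$. If the only subfields of $K$ are $\Q$ and $K$, then $t(\O)\ll_d\Delta^{1/(d+1)}$.
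\end{prop}

\begin{proof}
Let $\alpha$ be indecomposable, and put $h=m(\alpha)/d$. We can assume that $h$ is large. Both $\alpha^{-1}\O$ and $h^{-1}\alpha\O^\vee$ avoid $(0,1)^d$. Lemma \ref{lem:flat}(1) gives non-zero $x\in\alpha\O^\vee$ and $y\in h\alpha^{-1}\O$ with $|x|,|y|\ll1$. Applying \eqref{eq:norm} to $xy/h\in\O^\vee$, we get the first bound.

For the second one, note that $\Tr(xy)$ is a bounded element of $h\Z$, so it is $0$. Each of $x,y$ has coordinates of both signs, since $\pm x/h$ and $\pm y/h$ do not lie in $(0,1)^d$. Change their signs so that $\Tr(x),\Tr(y)\geq0$, and let $-\varepsilon_x$ and $-\varepsilon_y$ be the sums of their negative coordinates. Suppose that $\varepsilon_y\leq\varepsilon_x$; the other case is the same with the two lattices interchanged. Then
\[
\sum_i|x_iy_i|=2\sum_{x_iy_i<0}|x_iy_i|\ll\varepsilon_x.
\]
So the vector $x'$ from Lemma \ref{lem:flat}(2) satisfies $|x'y|\ll1$. The elements $xy/h$ and $x'y/h$ of $\O^\vee$ are linearly independent. Hence $\lambda_2(\O^\vee)\ll1/h$, and $\lambda_{d-1}(\O)\gg h$ by \eqref{eq:mahler}.

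If $K/\Q$ has no intermediate field, the linear Kneser theorem \cite{HLX} says that the products of elements of two $\Q$-subspaces of dimensions $i,j\geq1$ span a space of dimension at least $\min\{d,i+j-1\}$. For $\lambda_i=\lambda_i(\O)$, this gives the known inequalities $\lambda_{d-1}\leq\lambda_i\lambda_{d-i}$ for $1\leq i\leq d-1$ (cf.\ \cite{Ve}). Multiplying them and using $\lambda_{d-1}\leq\lambda_d$, we obtain
\[
h^{d+1}\ll\lambda_{d-1}^{d+1}\leq(\lambda_1\cdots\lambda_d)^2\leq\Delta.\qedhere
\]
\end{proof}

\subsection{Units with prescribed signatures}
Fix a totally real field $k$, a prime $e$, and units $u_1,\dots,u_{e-1}\in\O_k^\times$. For $a_1,\dots,a_e\in\O_k$, consider the tridiagonal matrix with $a_1,\dots,a_e$ on the diagonal, ones above it, and $u_1,\dots,u_{e-1}$ below it. Let $f_j$ and $g_j$ be the characteristic polynomials of its blocks with diagonals $a_1,\dots,a_j$ and $a_j,\dots,a_e$, respectively. Put $f_0=g_{e+1}=1$ and $f=f_e$. Expanding the determinants gives the usual identities for continuants,
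\begin{align}
f_{j+1}&=(x-a_{j+1})f_j-u_jf_{j-1},\label{eq:rec}\\
f&=f_jg_{j+1}-u_jf_{j-1}g_{j+2}\label{eq:split}
\end{align}
for $1\leq j\leq e-1$.

\begin{lemma}\label{lem:trid}\leavevmode
\begin{enumerate}
\item If $f(\theta)=0$, then $\eta=f_{e-1}(\theta)$ is a unit of $\O_k[\theta]$.
\item View $k$ as a subfield of $\R$ by one of its embeddings. Put $R=1+\max_j|u_j|$, and suppose that $a_{j+1}-a_j>2R$ for all $j$. Then $f$ has real roots $\theta_1<\dots<\theta_e$ with $|\theta_i-a_i|\leq R$, and $f_{e-1}(\theta_i)$ has the sign of $\prod_{j=i}^{e-1}(-u_j)$.
\item There are a prime number $p$ and a residue class in $(\O_k/p\O_k)^e$ such that $f$ is irreducible over $k$ whenever $(a_1,\dots,a_e)$ lies in this class.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, the ideal $(f_e,f_{e-1})$ of $\O_k[x]$ equals $(f_1,f_0)=(1)$. This gives (1).

In (2), Gershgorin's theorem shows that each block has exactly one eigenvalue within $R$ of each of its diagonal entries, and this eigenvalue must be real. So $f_{i-1}(\theta_i)>0$, and $g_{j+1}(\theta_i)$ has sign $(-1)^{e-j}$ for $i\leq j\leq e$. By \eqref{eq:split}, the number $f_j(\theta_i)$ has the sign of $-u_jf_{j-1}(\theta_i)$ for $i\leq j\leq e-1$, and (2) follows.

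For (3), fix $a_1,\dots,a_{e-1}$. By \eqref{eq:rec}, the polynomial $f$ is linear in $a_e$ with coprime coefficients, so it is irreducible in $k[x,a_e]$. By Hilbert's irreducibility theorem, it stays irreducible for some $a_e\in\O_k$. As $e$ is a prime, its Galois group contains an $e$-cycle. By Chebotarev's theorem, it is irreducible modulo some prime ideal $\fp$. We take for $p$ the prime below $\fp$.
\end{proof}

\subsection{Composite degrees}
Write $d=er$ with $e$ a prime and $r\geq2$. Fix a totally real field $k$ of degree $r$ with a unit $u$ that has conjugates of both signs. For example, $x(x-4)\cdots(x-4r+4)-1$ is irreducible by a classical result of Schur, and it has $r$ real roots. If $\vartheta$ is one of them, then $\vartheta-4r+4$ is a unit with exactly one positive conjugate.

Take $u_1=\dots=u_{e-1}=u$. Below, $\sigma$ runs over the embeddings of $k$, and the implied constants are independent of the large parameter $n$.

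\begin{prop}\label{prop:comp}
Suppose that $|\sigma(a_i)|\ll n$ and $\sigma(a_{i+1})-\sigma(a_i)\gg n$ for all $i$ and $\sigma$, and that $f$ is irreducible over $k$. Let $\theta$ be its root. Then $\O=\O_k[\theta]$ is a totally real order of degree $d$ with $\Delta\asymp n^{(e-1)d}$ and $t(\O)\gg n^{e-1}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:trid}(2), the field $K=k(\theta)$ is totally real. Its embeddings are indexed by pairs $(\sigma,i)$ with $1\leq i\leq e$. At $(\sigma,i)$, the element $f'(\theta)$ has sign $(-1)^{e-i}$ and size $\asymp n^{e-1}$. This gives the estimate for $\Delta=\operatorname{disc}(k)^e|N(f'(\theta))|$. The unit $\eta$ has sign $(-1)^{e-i}$ if $\sigma(u)>0$, and is positive if $\sigma(u)<0$.

Fix real weights $w_{\sigma,i}$ with $\sum_iw_{\sigma,i}=1$ as follows. If $\sigma(u)>0$, let $w_{\sigma,i}=1/e$. If $\sigma(u)<0$, let $w_{\sigma,i}$ have sign $(-1)^{e-i}$, with the positive weights summing to $5/4$ and the negative ones to $-1/4$. The real polynomials
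\[
H_\sigma(x)=\sum_iw_{\sigma,i}\frac{(\sigma f)(x)}{x-\theta_{\sigma,i}}
\]
are monic of degree $e-1$. As $\O_k$ is a lattice in $\R^r$, there is a monic $H\in\O_k[x]$ of degree $e-1$ such that all $\sigma H-H_\sigma$ have bounded coefficients. Put $\alpha=H(\theta)$. The conjugates of $\alpha/f'(\theta)$ are $w_{\sigma,i}+O(1/n)$, and they sum to $1$ for each $\sigma$. So $\alpha$ has the signature of $\eta$, and all its conjugates have size $\asymp n^{e-1}$.

Suppose that $\beta\in\O$ and that all conjugates of $\beta/\alpha$ lie in $(0,1)$. The element $\ell=\Tr_{K/k}(\beta/f'(\theta))$ belongs to $\O_k$. It satisfies $0<\sigma(\ell)<1$ if $\sigma(u)>0$, and $-\frac12<\sigma(\ell)<\frac32$ otherwise. Then $\ell(1-\ell)$ is a non-zero algebraic integer with all conjugates in $(-1,1)$, which is impossible. So $\alpha$ does not decompose in its signature.

If $\delta\in\O^\vee$ has the signature of $\eta$, then $\Tr_{K/k}(\delta)$ is positive at each $\sigma$ with $\sigma(u)<0$. It is therefore a non-zero point of the fixed lattice $\O_k^\vee$. Hence $|\delta|\gg1$, and Lemma \ref{lem:sign} gives $t(\O)\gg n^{e-1}$.
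\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}(1) and (3)]
The upper bounds are in Proposition \ref{prop:upper}. For (1), apply Proposition \ref{prop:comp} with $a_i=in+O(1)$ in the class from Lemma \ref{lem:trid}(3).

For (3), take $e=2$, $a_1=0$ and $a_2=A$, where all conjugates of $A\in\O_k$ lie in $[n,2n]$. Then $f$ has discriminant $A^2+4u$, which is not a unit. If it generates a square-free ideal, then $f$ is irreducible and $\O_k[\theta]$ is maximal. It remains to find such an $A$ for every large $n$.

We use the standard sieve for quadratic polynomials. Fix a large $z\geq2^r$, and let $\fm$ be the product of the prime ideals of norm at most $z$. For $\fp\mid\fm$, require $A\equiv1\pmod\fp$ if $\fp\mid2$, and $A\equiv0\pmod\fp$ otherwise. Then $A^2+4u$ is coprime to $\fm$, and the number of these $A$ is asymptotic to $n^r/(\sqrt{\operatorname{disc}(k)}\,N\fm)$.

If $\fp^2\mid A^2+4u$ for another prime $\fp$, then $N\fp\ll n^r$, and $A$ lies in one of at most two classes modulo $\fm\fp^2$. Distinct elements of such a class are at distance at least $N(\fm\fp^2)^{1/r}$. So the number of excluded $A$ is
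\[
\ll_k\sum_{z<N\fp\ll n^r}\Big(\frac{n^r}{N\fm\,(N\fp)^2}+1\Big)\ll_k\frac{n^r}{z\,N\fm}+o(n^r).
\]
For $z$ large enough, some $A$ remains.
\end{proof}

\subsection{Prime degrees}
Let $d=2l+1$ be a prime. Take $k=\Q$ and $e=d$, with $u_j=1$ for $j\leq l$ and $u_j=-1$ for $j>l$. For a large integer $n$, choose the $a_i$ in the class from Lemma \ref{lem:trid}(3) so that $a_{i+1}-a_i\geq6$ and
\[
a_1,\dots,a_l=O(1),\qquad a_{l+1}=n+O(1),\qquad a_{l+2},\dots,a_d=2n+O(1).
\]
For $l=1$, the roots are spaced as in the family from \cite{Ti} with $b=2a$.

Let $\O=\Z[\theta]$. We have $|f'(\theta_i)|\asymp n^{l+1}$ for $i\neq l+1$, and $|f'(\theta_{l+1})|\asymp n^{2l}$. Hence
\[
\Delta\asymp n^{2l(l+1)+2l}=n^{l(d+3)}.
\]
The unit $\eta$ has sign $(-1)^{l+1-i}$ for $i\leq l+1$, and is positive for $i\geq l+1$.

\begin{lemma}\label{lem:chain}
There is $c_0>0$, independent of $n$, with the following property. Let $S$ be $\{1,\dots,l+1\}$ or $\{l+1,\dots,d\}$. If $\gamma\in\O^\vee$ satisfies $\gamma_i>0$ for $i\in S$ and $\sum_{i\notin S}|\gamma_i|\leq c_0/n$, then $\Tr(\gamma)\geq1$.
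\end{lemma}

\begin{proof}
Put $x=2n-\theta$ in the first case and $x=\theta$ in the second. Then $0<x_i\leq3n$ for $i\in S$, and $|x_i|\leq C$ for $i\notin S$ with a constant $C$. As $\Tr(\gamma)>-1$, we only need to exclude $\Tr(\gamma)=0$.

If $\Tr(\gamma x^j)=0$ for some $0\leq j\leq d-2$, then $\sum_{i\in S}\gamma_ix_i^j\leq C^jc_0/n$. Therefore
\[
|\Tr(\gamma x^{j+1})|\leq3C^jc_0+C^{j+1}c_0/n<1
\]
for small $c_0$, so this trace vanishes as well. Thus $\Tr(\gamma)=0$ would make $\gamma$ orthogonal to the basis $1,x,\dots,x^{d-1}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}(2)]
The upper bound is in Proposition \ref{prop:upper}. For the lower bound, it suffices to show that $t(\O)\gg n^l$. For a small constant $c>0$, put
\[
h(x)=(x-\lfloor n/2\rfloor)\prod_{j=1}^{l-1}(x-a_j-3),\qquad\alpha=(-1)^lg_{l+2}(\theta)h(\theta)+\lfloor cn^l\rfloor.
\]
Let $i\leq l+1$. Then $(-1)^lg_{l+2}(\theta_i)\gg n^l$, while $h(\theta_i)$ has sign $(-1)^{l+1-i}$ and size $\gg n$. So $\alpha_i$ has this sign, and $|\alpha_i|\gg n^{l+1}$.

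Now let $i>l+1$. Then $|f_{l+1}(\theta_i)|\asymp n^{l+1}$, $|f_l(\theta_i)|\ll n^l$ and $|g_{l+3}(\theta_i)|\ll1$. So \eqref{eq:split} with $j=l+1$ gives $|g_{l+2}(\theta_i)|\ll1/n$, and $\alpha_i=cn^l+O(n^{l-1})$. Thus $\alpha$ has the signature of $\eta$.

The element $\omega=(-1)^l/f'(\theta)\in\O^\vee$ has the same signs as $\eta$ for $i\leq l+1$. As $g_{l+2}h$ is monic of degree $d-1$, we have $\Tr(\alpha\omega)=1$. For small $c$ and large $n$, we also have $\sum_{i>l+1}|\alpha_i\omega_i|\leq c_0/n$. If $\alpha=\beta+\beta'$ with both summands of the signature of $\eta$, then Lemma \ref{lem:chain} gives $\Tr(\beta\omega)\geq1$ and $\Tr(\beta'\omega)\geq1$, a contradiction.

Finally, let $\delta\in\O^\vee$ have the signature of $\eta$. Either $\sum_{i\leq l}|\delta_i|>c_0/n$, or Lemma \ref{lem:chain} gives $\sum_i|\delta_i|\geq\Tr(\delta)\geq1$. In both cases, $\sum_i|\alpha_i\delta_i|\gg n^l$, and Lemma \ref{lem:sign} completes the proof.
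\end{proof}

\end{document}
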